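# The Shi–Tam inequality with mean curvature of either sign and with nonconvex boundary

Claude

*Autonomous unpublished manuscript*

**Abstract.** Shi and Tam bounded the total mean curvature of the boundary of a compact manifold with nonnegative scalar curvature by that of an isometric copy in Euclidean space. They assumed that the mean curvature $H$ is positive and that the copy is strictly convex. We show that in dimension three $H>0$ can be replaced by $H\ge-2\sqrt K$, where $K$ is the Gaussian curvature of the boundary. We find all cases of equality and prove the analogous result in every dimension. The constant $2$ is optimal when, as in their theorem, several boundary components are allowed. For spin manifolds we also prove the inequality for Euclidean hypersurfaces of arbitrary shape and topology, under a lower bound on $H$ with an optimal coefficient. Finally, for a mean convex surface in $\mathbb R^3$, the original inequality holds for all fill-ins with $H>0$ if and only if the surface is convex.

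## §0 Introduction

Manifolds in this paper are smooth and oriented, and $(\Omega^n,g)$, $n\ge3$, is compact and connected, with scalar curvature $\mathcal R$. We write $H$ for the mean curvature of $\partial\Omega$ with respect to the outward normal. If a boundary component $\Sigma$ is isometric to a closed embedded hypersurface in $\mathbb R^n$, then $H_0$ is the mean curvature of that hypersurface.

Suppose $\mathcal R\ge0$, $H>0$, and every boundary component is isometric to a strictly convex hypersurface. For spin $\Omega$, Shi and Tam [ST1] proved that each component satisfies
$$
\int_\Sigma H\,d\sigma\le\int_\Sigma H_0\,d\sigma ,\tag{0.1}
$$
with equality only for a Euclidean domain. Eichmair, Miao and Wang [EMW] extended this to star-shaped hypersurfaces with positive mean curvature and positive scalar curvature. The spin condition enters only through the positive mass theorem, which Brendle and Wang [BW] have now proved in all dimensions.

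Shi and Tam [ST2] recorded as open the question whether (0.1) holds when $H$ is negative somewhere. Some lower bound is necessary. Following examples of Bär [Ba2], Z. Wang [Wa] showed that $\int H$ is unbounded among scalar flat metrics with any given boundary metric. With a lower bound on $H$, upper bounds for $\int H$ were obtained for spin manifolds by Bär [Ba1], by Frenck, Hanke and Hirsch [FHH], and by Chow [C]; see also [WW]. These bounds do not give (0.1). For the unit sphere, for example, the bound in [C] on the average of $H$ is $2(n-1)-\min H$, whereas (0.1) asks for $n-1$.

We prove that (0.1) itself holds in a definite range of negative mean curvatures.

**Theorem 1.** *Let $(\Omega^3,g)$ have $\mathcal R\ge0$. Suppose $\partial\Omega$ has Gaussian curvature $K>0$ and*
$$
H\ge-2\sqrt K .
$$
*Then (0.1) holds for each component $\Sigma$ of $\partial\Omega$. Equality holds for $\Sigma$ if and only if $\Omega$ is isometric to the convex body in $\mathbb R^3$ bounded by $\Sigma$, with finitely many (possibly no) disjoint round balls removed from its interior.*

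Theorem 4.1 gives the result in every dimension, for the hypersurfaces of [EMW] and without a spin assumption. The lower bound there is $-\eta$, where
$$
\eta=\sqrt{\tfrac{n-1}{n-2}\,\mathcal R^\Sigma}
$$
and $\mathcal R^\Sigma$ is the scalar curvature of the boundary. On a round sphere the condition is $H\ge-H_0$.

We turn next to convexity. For general mean convex hypersurfaces, Hijazi and Montiel [HM] proved the weaker inequality $\int H\le\int H_0^2/H$ by spinors. We obtain (0.1) with no restriction on the shape of $\Sigma$. Let $\kappa$ be the largest principal curvature of $\Sigma\subset\mathbb R^n$.

**Theorem 2.** *Let $\Sigma$ be a closed connected hypersurface embedded in $\mathbb R^n$. Let $(\Omega^n,g)$ be spin with $\mathcal R\ge0$, and suppose there is an isometry $\partial\Omega\to\Sigma$ preserving the induced spin structures. If*
$$
H+H_0\ge2\max\{\kappa,0\},\tag{0.2}
$$
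*then (0.1) holds. Equality implies that $\Omega$ is isometric to the domain bounded by $\Sigma$.*

In particular, $H\ge0$ suffices whenever $0<\kappa\le H_0/2$. This includes the boundary of a thin tube around any closed connected submanifold of codimension at least four.

The third theorem shows how far these hypotheses are needed.

**Theorem 3.** *Let $n\ge3$.*

(a) *For each $\lambda>1$ there is a scalar flat $\Omega$ with two round boundary components and $H\ge-\lambda\eta$, such that (0.1) fails on one component.*

(b) *For each $\lambda>2$ there is a scalar flat ball with round boundary and $H\ge-\lambda\eta$ for which (0.1) fails.*

(c) *Let $\Sigma\subset\mathbb R^n$ be closed and connected, with $\kappa>H_0$ at some point. Then the domain bounded by $\Sigma$ carries scalar flat metrics that induce the given metric on $\Sigma$, have $\sup|H-H_0|$ arbitrarily small, and violate (0.1). Consequently the coefficient $2$ in (0.2) cannot be decreased.*

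(d) *If $n\ge4$, metrics as in (c) also exist for some $\Sigma$ with $0<\kappa\le H_0$ everywhere.*

**Corollary.** *Let $\Sigma\subset\mathbb R^3$ be a closed connected surface with $H_0>0$. Then (0.1) holds for every $\Omega$ with boundary isometric to $\Sigma$, $\mathcal R\ge0$ and $H>0$ if and only if $\Sigma$ is convex.*

Thus the extension of (0.1) to all mean convex domains, asserted in the preprint [Mo], does not hold.

By (a), the constant in Theorem 1 is optimal. If one considers only connected boundaries, the best constant lies between $2$ and $4$ by (b), and we have not determined it. We also leave open whether star-shapedness can simply be omitted from Theorem 4.1.

The proof of Theorem 1 modifies the quasi-spherical construction of Bartnik [B] and Shi–Tam. We attach a collar carrying a vector field $Y$ with
$$\mathcal R=\tfrac{n-2}{n-1}|Y|^2-2\operatorname{div}Y .$$
Conditions of this type arise from Jang's equation [SY2], and Liu and Yau [LY] used them in the interior of $\Omega$. Here $Y$ is normal to the leaves of the collar and is coupled to the unknown lapse. The coupling keeps the Shi–Tam monotonicity and allows initial mean curvature down to $-\eta$.

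Theorem 2 follows from an exact formula for $\int(H_0-H)$ in the spirit of Witten [Wi]. As in [HM], we compare the spinors of $\Omega$ and of $\mathbb R^n$ along $\Sigma$. The new ingredient is a boundary condition coupling the Dirac equations on $\Omega$ and on the Euclidean domain. For a different approach that avoids an asymptotically flat end, see [MY].

In §1 we derive the equation of the collar, and in §2 we solve it. In §3 we prove the required form of the positive mass theorem. Theorem 1 is proved in §4, Theorem 2 in §5, and Theorem 3 and the Corollary in §6.

## §1 The equation of a foliation with a normal vector field

Put
$$c=\frac{n-2}{n-1},\qquad a=\frac4c .$$
Second fundamental forms are denoted by $A$, and by $A_0$ in Euclidean space, with the convention $A(X)=\nabla_X\nu$. For a symmetric tensor $B$ on a hypersurface with metric $\gamma$, let
$$T(B)=(\operatorname{tr}B)\gamma-B .$$
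The Gauss equation in $\mathbb R^n$ reads $\mathcal R^\Sigma=H_0^2-|A_0|^2=\langle T(A_0),A_0\rangle$.

For a compact Riemannian manifold $M$ with outward mean curvature $H$, define
$$
Q_M(\varphi)=\int_M\big(a|\nabla\varphi|^2+\mathcal R\varphi^2\big)+2\int_{\partial M}H\varphi^2 .
$$

Consider a region $C=\Sigma\times[0,1]$ of $\mathbb R^n$ foliated by closed hypersurfaces $\Sigma_t$, and write the Euclidean metric as $f^2dt^2+\gamma_t$. Let $H_0$, $\mathcal R^t$ and $\Delta_t$ be the mean curvature, scalar curvature and Laplacian of $\Sigma_t$. Given smooth functions $u>0$ and $\theta$ on $C$, set
$$
w=uf,\qquad g_C=w^2dt^2+\gamma_t,\qquad y=\theta(1-u^{-1}),\qquad Y=y\,w^{-1}\partial_t .
$$
In the metric $g_C$ the leaves have $A=A_0/u$ and $H=H_0/u$. Define $P=H-y$. Then
$$
P=\frac{H_0+\theta}{u}-\theta,\qquad H_0-P=(H_0+\theta)(1-u^{-1}).\tag{1.1}
$$

**Lemma 1.1.** *Suppose that*
$$
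(\partial_t+fH_0)(H_0-P)=\Delta_t(w-f)-\frac f2\,(\mathcal R^t-c\theta^2)\frac{(u-1)^2}{u}.\tag{1.2}
$$
*Then*
$$
\frac d{dt}\int_{\Sigma_t}(H_0-P)=-\frac12\int_{\Sigma_t}f\,(\mathcal R^t-c\theta^2)\frac{(u-1)^2}{u},\tag{1.3}
$$
*and, in the metric $g_C$, every $\varphi\in W^{1,2}(C)$ satisfies*
$$
Q_C(\varphi)\ge2\int_{\Sigma_1}P\varphi^2-2\int_{\Sigma_0}P\varphi^2 .\tag{1.4}
$$

*Proof.* Since $\partial_t\,d\sigma_t=fH_0\,d\sigma_t$, integrating (1.2) gives (1.3).

The variation formula for the mean curvature and the Gauss equation give, for $g_C$,
$$
\mathcal R=\mathcal R^t-2w^{-1}\partial_tH-H^2-|A|^2-2w^{-1}\Delta_tw .
$$
Also $\operatorname{div}Y=w^{-1}\partial_ty+Hy$, $\;H^2-|A|^2=u^{-2}\mathcal R^t$ and $wH=fH_0$. Hence
$$
\frac w2\big(\mathcal R+2\operatorname{div}Y-c|Y|^2\big)
=-(\partial_t+fH_0)P-\Delta_tw+\frac f2\big((u+u^{-1})\mathcal R^t-cuy^2\big).\tag{1.5}
$$
For $u\equiv1$ this identity reads $(\partial_t+fH_0)H_0=-\Delta_tf+f\mathcal R^t$. Since $uy^2=\theta^2(u-1)^2/u$, equation (1.2) says exactly that the right side of (1.5) vanishes.

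Thus $\mathcal R=c|Y|^2-2\operatorname{div}Y$. Integrating by parts and using $ac=4$, we obtain
$$
Q_C(\varphi)=a\int_C\Big|\nabla\varphi+\frac c2\varphi Y\Big|^2+2\int_{\Sigma_1}(H-y)\varphi^2-2\int_{\Sigma_0}(H-y)\varphi^2 .
$$
This proves (1.4). ∎

## §2 Existence of the collar

**Lemma 2.1.** *Suppose $H_0>0$, $\theta\ge0$ and $c\theta^2<\mathcal R^t$ on $C$. For every smooth positive initial value, (1.2) has a smooth positive solution $u$ on $C$.*

*Proof.* Put $b=f(H_0+\theta)>0$. In terms of $w$, equation (1.2) is
$$
b\,w^{-2}\partial_tw=\Delta_tw-\tfrac12(\mathcal R^t-c\theta^2)w+F_0+F_1w^{-1},\tag{2.1}
$$
where $F_0,F_1$ are smooth functions on $C$ independent of $w$. This equation is parabolic for $w>0$, so a solution exists for a short time.

The function $\mathcal R^t-c\theta^2$ has a positive minimum on $C$. The sum of the last three terms in (2.1) is therefore negative for large $w$, and the maximum principle gives $w\le C_1$. It follows that
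$$
\partial_tw\ge b^{-1}w^2\Delta_tw-C_2w,
$$
and so $w\ge e^{-C_2}\min w(\cdot,0)$.

These bounds do not depend on the interval of existence. Thus the equation is uniformly parabolic with a bounded lower order term. The Krylov–Safonov and Schauder estimates bound all derivatives of $w$ away from $t=0$, and the solution extends to $t=1$. ∎

Call a closed hypersurface $\Sigma\subset\mathbb R^n$ *admissible* if it is a smooth radial graph over a sphere, $H_0>0$ and $\mathcal R^\Sigma>0$. Strictly convex hypersurfaces are admissible. The inequality $|A_0|^2\ge H_0^2/(n-1)$ shows that
$$
\eta=\sqrt{\mathcal R^\Sigma/c}\le H_0,\quad\text{with equality exactly at umbilic points.}\tag{2.2}
$$

As in [EMW], we use the theorem of Gerhardt [G] and Urbas [U]. Starting from an admissible hypersurface, the flow with outward normal speed $(\mathcal R^t)^{-1/2}$ exists for all time, stays admissible, and converges smoothly to a round sphere after rescaling.

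After reparametrizing time, we get a foliation by admissible hypersurfaces $\Sigma_t$, $0\le t\le1$, with $\Sigma_0=\Sigma$ and $\Sigma_1$ strictly convex. If $\Sigma$ is already strictly convex, its parallel hypersurfaces will do.

**Theorem 2.1.** *Let $\Sigma$ be admissible, and let $p>-\eta$ be a smooth function on $\Sigma$. Then there are a metric $g_C$ and a function $P$ as in §1 such that (1.4) holds, $P=p$ on $\Sigma_0$, $P>0$ on $\Sigma_1$, and*
$$
\int_{\Sigma_1}(H_0-P)\le\int_\Sigma(H_0-p).
$$

*Proof.* Choose $0<\lambda<1$ with $p>-\lambda\eta$, and put
$$
\theta=\lambda(1-t)\sqrt{\mathcal R^t/c},\qquad u(\cdot,0)=\frac{H_0+\lambda\eta}{p+\lambda\eta}.
$$
Lemma 2.1 applies. By (1.1), $P=p$ at $t=0$ and $P=H_0/u>0$ at $t=1$. The remaining assertions follow from Lemma 1.1. ∎

## §3 A positive mass theorem under an integral condition

By a *piecewise smooth* manifold we mean a connected manifold obtained from finitely many smooth Riemannian manifolds by identifying some pairs of boundary components isometrically. The identified components are called interfaces. If $M$ is compact and piecewise smooth, $Q_M$ denotes the sum of the forms of its pieces.

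We use two known results.

**(I) Positive mass theorem with corners.** *Let $N^n$ be complete, piecewise smooth and scalar flat on each piece, with a single end, which is asymptotically flat. Suppose the interfaces are compact and the two outward mean curvatures have sum zero along each of them. Then the ADM mass is nonnegative.*

This follows from the smooth positive mass theorem by Miao's smoothing [Mi], carried out near each interface. The smooth theorem is proved in [SY1, S] for $n\le7$, in [Wi] for spin manifolds, and in the preprint [BW] in general. Theorems 1, 2 and 3 do not depend on [BW].

**(II) The Shi–Tam extension** [ST1, Theorem 2.1 and Lemma 4.2]. *Let $\Sigma\subset\mathbb R^n$ be strictly convex and let $p>0$ be smooth on $\Sigma$. The exterior $E$ of $\Sigma$ has a scalar flat, asymptotically flat metric that induces the given metric on $\Sigma$ and gives $\Sigma$ mean curvature $p$ for the normal pointing to infinity. Its mass satisfies $m(E)\le C(n)\int_\Sigma(H_0-p)$, with $C(n)>0$.*

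Let $M$ be compact and piecewise smooth with connected boundary $\Sigma$, and let $p\in C^\infty(\Sigma)$. We consider the condition
$$
Q_M(\varphi)\ge2\int_\Sigma p\,\varphi^2\qquad\text{for all }\varphi\in W^{1,2}(M).\tag{3.1}
$$

**Lemma 3.1.** *Suppose (3.1) holds, with $\Sigma$, $p$ and $E$ as in (II). Then $m(E)\ge0$.*

*Proof.* On $N=M\cup E$ consider
$$
\mathcal B(\varphi)=Q_M(\varphi)-2\int_\Sigma p\varphi^2+a\int_E|\nabla\varphi|^2\ \ge\ a\int_E|\nabla\varphi|^2 .
$$
Its Euler–Lagrange equations are $-a\Delta\varphi+\mathcal R\varphi=0$ on each piece, together with
$$
a(\partial_{\nu'}\varphi+\partial_{\nu''}\varphi)+2(H'+H'')\varphi=0\tag{3.2}
$$
on each interface. Here the primes refer to the two adjacent pieces and their outward normals.

By elliptic regularity for transmission problems, weak solutions are continuous, and smooth up to the boundary of each piece. A nonnegative solution that vanishes at one point vanishes identically. In the interior of a piece this is the strong maximum principle, and on an interface it follows from (3.2) and the Hopf lemma.

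Let $\mathcal W$ be the completion of the compactly supported Lipschitz functions on $N$ in the norm $\|\nabla v\|_{L^2}$. On $\mathcal W$, the form $\mathcal B$ is a compact perturbation of $a\|\nabla v\|_{L^2}^2$. Suppose $v\in\mathcal W$ and $\mathcal B(v)=0$. Then $v=0$ on $E$, and $|v|$ minimizes $\mathcal B$, so $|v|$ is a nonnegative solution. Hence $v=0$. It follows that $\mathcal B$ is coercive on $\mathcal W$.

Consequently $\mathcal B$ has a unique minimizer $\varphi$ on $1+\mathcal W$. Since $|\varphi|$ is also a minimizer, $\varphi\ge0$, and hence $\varphi>0$. On $E$ the function $\varphi$ is harmonic, with the usual expansion $\varphi=1+\alpha|x|^{2-n}+o(|x|^{2-n})$. Integration by parts gives
$$
0\le\mathcal B(\varphi)=-a(n-2)|\mathbb S^{n-1}|\,\alpha .
$$
Multiply the metric of $N$ by $\varphi^{4/(n-2)}$. The new metric is scalar flat on each piece, and by (3.2) it satisfies the hypotheses of (I). Its mass is $m(E)+2\alpha$. Thus $m(E)\ge-2\alpha\ge0$. ∎

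**Theorem 3.1.** *Suppose $\partial M$ is isometric to an admissible hypersurface $\Sigma$, and (3.1) holds for a smooth function $p>-\eta$. Then $\int_\Sigma p\le\int_\Sigma H_0$.*

*Proof.* Attach the collar of Theorem 2.1 to $M$. Adding (3.1) and (1.4) shows that $M\cup C$ satisfies (3.1) with the positive function $P|_{\Sigma_1}$. Let $E$ be the corresponding extension (II) of $\Sigma_1$. By Lemma 3.1,
$$
0\le m(E)\le C(n)\int_{\Sigma_1}(H_0-P)\le C(n)\int_\Sigma(H_0-p).\qquad∎
$$

## §4 Boundaries with mean curvature of either sign

We begin with two lemmas.

**Lemma 4.1.** *Let $M$ be compact and piecewise smooth. Let $\mu$ be a signed measure given by densities on $M$, on the interfaces and on $\partial M$, all bounded in absolute value by $\delta$. There are $\delta_0,C_0>0$ such that $\delta\le\delta_0$ and $\mu(M)\ge C_0\delta^2$ imply*
$$
a\int_M|\nabla\varphi|^2+\int\varphi^2d\mu\ge0\qquad\text{for all }\varphi\in W^{1,2}(M).
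$$
*The constants can be chosen uniformly for uniformly equivalent metrics.*

*Proof.* Let $\bar\varphi$ be the average of $\varphi$ over $M$. The Poincaré and trace inequalities give
$$
\int\varphi^2d\mu\ge\bar\varphi^2\mu(M)-C\delta|\bar\varphi|\,\|\nabla\varphi\|_{L^2}-C\delta\|\nabla\varphi\|_{L^2}^2 .
$$
Apply Young's inequality to the middle term. ∎

**Lemma 4.2.** *Let $M$ be compact, piecewise smooth and Ricci flat on each piece. Suppose the two outward second fundamental forms have sum zero on each interface. If $\partial M$ is isometric to a closed connected hypersurface $\Sigma\subset\mathbb R^n$ and $A=A_0$ there, then $M$ is isometric to the domain bounded by $\Sigma$.*

*Proof.* Attach the Euclidean exterior of $\Sigma$ to $M$. In Fermi coordinates along the interfaces, the resulting metric is $C^{1,1}$ and Ricci flat almost everywhere. It is therefore smooth in harmonic coordinates. It is complete and Euclidean outside a compact set, so the Bishop–Gromov theorem gives an isometry onto $\mathbb R^n$. On the exterior of $\Sigma$ this isometry is a rigid motion. ∎

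We also need the standard first variation of $I(g)=Q_M(1)=\int_M\mathcal R+2\int_{\partial M}H$. On a smooth piece, a variation $\dot g$ that induces $\dot\gamma$ on the boundary gives
$$
\dot I=-\int_M\Big\langle\operatorname{Ric}-\tfrac12\mathcal Rg,\ \dot g\Big\rangle+\int_{\partial M}\langle T(A),\dot\gamma\rangle .\tag{4.1}
$$

**Theorem 4.1.** *Let $(\Omega^n,g)$ have $\mathcal R\ge0$. Suppose its boundary components $\Sigma,S_1,\dots,S_\ell$, $\ell\ge0$, are isometric to the boundaries of compact domains $U,U_1,\dots,U_\ell$ in $\mathbb R^n$. Assume that $\Sigma$ is admissible and*
$$
H\ge-\eta\ \text{ on }\Sigma,\qquad H\ge-H_0\ \text{ on each }S_j .
$$
*Then (0.1) holds for $\Sigma$. Equality holds if and only if $\Omega$ is isometric to $U$ with disjoint congruent copies of $U_1,\dots,U_\ell$ removed from its interior, and $\Sigma$ corresponds to $\partial U$.*

*The inequality also holds if $\Sigma$ is smooth and convex but not strictly convex.*

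*Proof.* Attach $U_j$ to $\Omega$ along $S_j$, for each $j$, to obtain $M$ with $\partial M=\Sigma$. Then
$$
Q_M(\varphi)=a\int_M|\nabla\varphi|^2+\int\varphi^2d\mu+2\int_\Sigma H\varphi^2,
$$
where
$$
\mu=\mathcal R\,dV+2\sum_j(H+H_0)\,d\sigma|_{S_j}\ge0 .
$$
We may assume that the average $\bar H$ of $H$ over $\Sigma$ is positive, since otherwise (0.1) holds strictly.

*Step 1: the inequality.* Choose a constant $\beta$ with $|\beta|<\bar H$ and $2\beta|\Sigma|<\mu(M)$. For $0<\delta<1$ put
$$
p=(1-\delta)H+\delta(\bar H+\beta).\tag{4.2}
$$
Then $p>-\eta$. The measure $\delta\mu+2(H-p)\,d\sigma|_\Sigma$ has densities $O(\delta)$ and total mass $\delta(\mu(M)-2\beta|\Sigma|)$. Since $\mu\ge\delta\mu$, Lemma 4.1 gives (3.1) for small $\delta$. By Theorem 3.1,
$$
\int_\Sigma H+\delta\beta|\Sigma|\le\int_\Sigma H_0 .
$$
Letting $\delta\to0$ proves (0.1). If $\mu\ne0$ we can take $\beta>0$, and then (0.1) is strict.

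*Step 2: convex $\Sigma$.* Approximate $\Sigma$ smoothly by strictly convex hypersurfaces, for instance by $\{F+|x|^2/i=1\}$, where $F$ is the gauge function of $U$. Changing $g$ only near $\Sigma$, choose metrics $g_i\to g$ in $C^2$ that induce the metrics of these hypersurfaces.

Fix $\beta<0$ and a small $\delta$ in (4.2). For large $i$ we have $p>-\eta_i$. Moreover, the measure $\mu_i-\mu+2(H_i-p)\,d\sigma_i$ has densities $O(\delta)$ and total mass at least $\delta|\beta||\Sigma|$. As $\mu\ge0$, Lemma 4.1 gives (3.1) for $g_i$. Apply Theorem 3.1, let $i\to\infty$, and then let $\delta\to0$.

*Step 3: equality implies stationarity.* Suppose $\Sigma$ is admissible and equality holds. By Step 1, $\mu=0$.

Let $g_s$ be a smooth family of piecewise smooth metrics on $M$, starting at the given metric. Suppose their boundary metrics are induced by a smooth deformation $\Sigma^s$ of $\Sigma$ in $\mathbb R^n$. For small $|s|$ the hypersurface $\Sigma^s$ is admissible. We claim that
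$$
\frac d{ds}\Big|_{s=0}\Big(I(g_s)-2\int_{\Sigma^s}H_0\Big)=0 .\tag{4.3}
$$

Let $\mu_s,H_s,\eta_s$ be the quantities belonging to $g_s$, and let $\dot\mu=\frac d{ds}\big|_{s=0}\mu_s(M)$. Choose any $\beta$ with $2\beta|\Sigma|<\dot\mu$, and put
$$
p_s=H_s+\Lambda s(\bar H-H)+\beta s .
$$
For $s>0$ we have
$$
p_s+\eta_s\ge(1-\Lambda s)(H+\eta)+\Lambda s(\bar H+\eta)-Cs,
$$
with $C$ independent of $\Lambda$. Fix $\Lambda>C/\bar H$. Then $p_s>-\eta_s$ for small $s>0$.

The measure $\mu_s+2(H_s-p_s)\,d\sigma_s$ has densities $O(s)$ and total mass $s(\dot\mu-2\beta|\Sigma|)+O(s^2)$. Lemma 4.1 and Theorem 3.1 therefore give
$$
\int_\Sigma H_s\,d\sigma_s+\beta s|\Sigma|+O(s^2)\le\int_{\Sigma^s}H_0 .
$$
The two sides agree at $s=0$. Compare their derivatives there, and let $2\beta|\Sigma|$ increase to $\dot\mu$. Since $I(g_s)=\mu_s(M)+2\int_\Sigma H_s\,d\sigma_s$, the left side of (4.3) is nonpositive. Replacing $s$ by $-s$ proves (4.3).

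*Step 4: rigidity.* We combine (4.1) and (4.3). Variations supported in the interior of $\Omega$ show that $\operatorname{Ric}=0$. Variations supported near $S_j$, with an arbitrary common $\dot\gamma$ on its two sides, show that $T(A+A_0)=0$ on $S_j$. Hence $A=-A_0$ there.

Now deform $\Sigma$ in $\mathbb R^n$ with an arbitrary normal speed $v$, so that $\dot\gamma=2vA_0$, and extend the resulting boundary metrics to $M$. Applying (4.1) both to $M$ and to $U$ gives
$$\int_\Sigma v\,\langle T(A-A_0),A_0\rangle=0 .$$
So $\langle T(A),A_0\rangle=\mathcal R^\Sigma$. The Gauss equation in $\Omega$ gives $\langle T(A),A\rangle=\mathcal R^\Sigma$ as well.

The symmetric bilinear form
$$\langle T(B),B'\rangle=\operatorname{tr}B\,\operatorname{tr}B'-\langle B,B'\rangle$$
has signature $(+,-,\dots,-)$. For this form $A_0$ is a positive vector, and $A-A_0$ is null and orthogonal to $A_0$. Therefore $A=A_0$ on $\Sigma$.

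By Lemma 4.2, $M$ is isometric to $U$. The isometry restricts to a rigid motion on each $U_j$, which gives the stated description of $\Omega$. The converse is clear. ∎

*Proof of Theorem 1.* By the solution of the Weyl problem [N], each boundary component is isometric to a strictly convex surface in $\mathbb R^3$. Here $\eta=2\sqrt K$. By (2.2), Theorem 4.1 applies with any component as $\Sigma$.

In the case of equality, each other component satisfies $-H_0=H\ge-\eta$. By (2.2) it is totally umbilic, and hence a round sphere. Conversely, a convex body with round holes has $H=-2\sqrt K$ on the holes and $H=H_0$ on its outer boundary. ∎

## §5 Boundaries of arbitrary shape

Throughout this section the hypotheses of Theorem 2 are in force, and $U$ is the compact domain bounded by $\Sigma$. Since $\Sigma$ has a point of strict convexity, $H+H_0\ge0$ is positive somewhere.

Let $\mathrm{Cl}_n$ be the real Clifford algebra, with $X\cdot X=-|X|^2$. We identify it with $\Lambda^*\mathbb R^n$ as an inner product space. Let
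$$\mathcal S=P_{\rm Spin}(\Omega)\times_{{\rm Spin}(n)}\mathrm{Cl}_n$$
be the Clifford-linear spinor bundle [LM, II.7], with Dirac operator $\mathcal D$. Tangent vectors act on the left, and $\mathrm{Cl}_n$ acts on the right by parallel endomorphisms.

The corresponding bundle of $U$ is $U\times\mathrm{Cl}_n$, with flat connection $\partial$ and Dirac operator $\mathcal D_0$. The hypothesis on spin structures identifies the two bundles along $\Sigma$. This identification respects multiplication by $T\Sigma$ and by the outward normal $\nu$. The spinorial Gauss formula gives
$$
\nabla_X=\partial_X+\tfrac12\,\nu\cdot(A-A_0)(X)\cdot\qquad(X\in T\Sigma).\tag{5.1}
$$

For $\mathrm{Cl}_n$-valued functions on $\Sigma$, put $L=\sum_{i=1}^{n-1}\nu\cdot e_i\cdot\partial_{e_i}$, where $e_i$ is an orthonormal frame of $T\Sigma$. The integrated Lichnerowicz formula and (5.1) give
$$
\int_\Omega\Big(|\nabla\Psi|^2+\frac{\mathcal R}4|\Psi|^2-|\mathcal D\Psi|^2\Big)=\int_\Sigma\Big(\langle L\Psi,\Psi\rangle+\frac{H_0-H}2|\Psi|^2\Big),\tag{5.2}
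$$
$$
\int_U\big(\langle\partial\chi,\partial\chi'\rangle-\langle\mathcal D_0\chi,\mathcal D_0\chi'\rangle\big)=\int_\Sigma\langle L\chi,\chi'\rangle .\tag{5.3}
$$
In particular $L$ is symmetric. Directly from the definition,
$$
L1=0,\qquad L(\nu\cdot\xi)=-\nu\cdot(L\xi+H_0\xi),\tag{5.4}
$$
and $L\chi=\partial_\nu\chi$ if $\mathcal D_0\chi=0$.

Let $\pi$ be the orthogonal projection of $\mathrm{Cl}_n$ onto $1^\perp$; it removes the scalar part.

**Lemma 5.1.** *There are a smooth section $\Psi$ of $\mathcal S$ and a smooth map $\chi:U\to\mathrm{Cl}_n$ such that*
$$
\mathcal D\Psi=0,\qquad\mathcal D_0\chi=0,\qquad\Psi-\pi(\nu\cdot\chi)=1\ \text{ on }\Sigma .\tag{5.5}
$$

*Proof.* Identify inward collars of $\Sigma$ in $\Omega$ and in $U$. Near $\Sigma$, (5.5) is then a local boundary problem for a first order elliptic system. We check the Lopatinski–Shapiro condition.

Let $e$ be a unit tangent vector. For both equations, the boundary values of the decaying solutions of the model problem with frequency $e$ form the same eigenspace $W$ of the Hermitian involution $i\nu\cdot e\cdot$ on $\mathrm{Cl}_n\otimes\mathbb C$. Moreover $\nu\cdot W=W^\perp$. We must show that
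$$
W\oplus W^\perp\to\mathrm{Cl}_n\otimes\mathbb C,\qquad(\Psi,Z)\mapsto\Psi-\pi Z
$$
is bijective. If $\Psi=\pi Z$, then $|\Psi|^2=\langle\Psi,Z\rangle=0$, so $Z$ is a scalar. Since $1$ is not an eigenvector of $i\nu\cdot e\cdot$, we get $Z=0$. The dimensions agree, so the map is bijective.

By the theory of elliptic boundary problems [Ho, §20.1], solutions are smooth, and the only obstructions to solvability are the smooth triples $(\Psi',\chi',\zeta)$ such that
$$
\int_\Omega\langle\mathcal D\Psi,\Psi'\rangle+\int_U\langle\mathcal D_0\chi,\chi'\rangle+\int_\Sigma\langle\Psi-\pi(\nu\cdot\chi),\zeta\rangle=0
$$
for all $\Psi,\chi$. By Green's formula, such a triple satisfies
$$
\mathcal D\Psi'=0,\qquad\mathcal D_0\chi'=0,\qquad\zeta=\nu\cdot\Psi'\ \text{ and }\ \chi'=\pi\zeta\ \text{ on }\Sigma .
$$

Write $\zeta=\chi'+s$ with $s$ a scalar function. The scalar part of $\chi'$ is harmonic and vanishes on $\Sigma$, so it vanishes on $U$. Hence $\langle L\chi',s\rangle=\langle\partial_\nu\chi',s\rangle=0$. Also $Ls=\nu\cdot\nabla s$ has degree two, so $\langle Ls,s\rangle=0$. The symmetry of $L$ and (5.3) now give
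$$\int_\Sigma\langle L\zeta,\zeta\rangle=\int_U|\partial\chi'|^2 .$$
Apply (5.2) to $\Psi'$, whose boundary value is $-\nu\cdot\zeta$, and use (5.4):
$$
\int_\Omega\Big(|\nabla\Psi'|^2+\frac{\mathcal R}4|\Psi'|^2\Big)+\int_U|\partial\chi'|^2+\frac12\int_\Sigma(H+H_0)|\zeta|^2=0 .
$$
So $\Psi'$ is parallel and vanishes where $H+H_0>0$. Thus $\Psi'=0$, and then $\zeta=0$ and $\chi'=0$. There is no obstruction. ∎

Write $\chi=\omega+\tau$, where $\omega$ is the part of degree one, regarded as a vector field on $U$. Let $V$ be the tangential part of $\omega$ along $\Sigma$.

**Theorem 5.1.** *A solution of (5.5) satisfies*
$$
\begin{aligned}
\frac12\int_\Sigma(H_0-H)={}&\int_\Omega\Big(|\nabla\Psi|^2+\frac{\mathcal R}4|\Psi|^2\Big)+\int_U\big(|\partial\tau|^2+|\mathcal D_0\tau|^2\big)\\
&+\int_\Sigma\Big(\frac{H+H_0}2\big(|V|^2+|\tau|^2\big)-A_0(V,V)\Big).
\end{aligned}\tag{5.6}
$$

*Proof.* On $\Sigma$ write $\omega=V+h\nu$ and $\xi=V+\tau$. The scalar part of $\nu\cdot\chi$ is $-h$, so the boundary condition says
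$$
\Psi=1+\nu\cdot\xi,\qquad|\Psi|^2=1+|\xi|^2 .
$$
By (5.4) and the symmetry of $L$,
$$
\int_\Sigma\langle L\Psi,\Psi\rangle=-\int_\Sigma\big(\langle L\xi,\xi\rangle+H_0|\xi|^2\big).\tag{5.7}
$$

We compute the three parts of $\int\langle L\xi,\xi\rangle$. First, $\partial_XV=\nabla^\Sigma_XV-A_0(X,V)\nu$, and each $\nu\cdot e_i\cdot\nabla^\Sigma_{e_i}V$ is orthogonal to $T\Sigma$. Therefore
$$\langle LV,V\rangle=-A_0(V,V).$$

Second, $L(h\nu)=\nabla h-H_0h\nu$ has degree one and so is orthogonal to $\tau$. Also $\partial\omega\perp\partial\tau$ and $\mathcal D_0\omega=-\mathcal D_0\tau$. By (5.3),
$$
\int_\Sigma\langle LV,\tau\rangle=\int_\Sigma\langle L\omega,\tau\rangle=\int_U|\mathcal D_0\tau|^2 .
$$

Third, $\int_\Sigma\langle L\tau,\tau\rangle=\int_U(|\partial\tau|^2-|\mathcal D_0\tau|^2)$. Altogether,
$$
\int_\Sigma\langle L\xi,\xi\rangle=-\int_\Sigma A_0(V,V)+\int_U\big(|\partial\tau|^2+|\mathcal D_0\tau|^2\big).
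$$
Substitute this and (5.7) into (5.2). ∎

*Proof of Theorem 2.* Under (0.2), each integrand on the right of (5.6) is nonnegative. This proves (0.1).

Suppose equality holds. Then $\Psi$ is parallel. Also $\tau$ is constant and vanishes where $H+H_0>0$, so $\tau=0$. Thus $\Psi=1+\nu\cdot V$ on $\Sigma$, and $|V|$ is constant.

Since $(1+\nu\cdot V)(1-\nu\cdot V)=1+|V|^2$, the right multiples of $\Psi$ by a basis of $\mathrm{Cl}_n$ form a parallel frame of $\mathcal S$. Hence $\Omega$ is flat.

Put $B=A-A_0$. By (5.1), for $X\in T\Sigma$,
$$
0=\nabla_X\Psi=A_0(X)\wedge V+\nu\cdot\big(\nabla^\Sigma_XV+\tfrac12B(X)\big)+\tfrac12B(X)\cdot V .
$$
Separating components gives
$$
B(X,V)=0,\qquad(A+A_0)(X)\wedge V=0,\qquad B(X)=-2\nabla^\Sigma_XV .
$$

Suppose $V\ne0$. At a point where $A_0>0$, choose a unit vector $X\perp V$. Then $A(V,\cdot)=A_0(V,\cdot)$ and $A(X,X)=-A_0(X,X)$. Both ambient metrics are flat, so the Gauss equation on the plane spanned by $X$ and $V$ gives $A_0(V,V)A_0(X,X)=0$. This contradicts $A_0>0$.

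Hence $V=0$ and $A=A_0$. Lemma 4.2 completes the proof. ∎

## §6 Sharpness of the hypotheses

Parts (b)–(d) of Theorem 3 come from one expansion. Its cubic term is the one found by Z. Wang [Wa] on a flat product, and the final conformal correction is as in that paper. On a curved boundary the cubic term competes with a quadratic term, and we choose the scale so that $H$ stays bounded.

Let $\Sigma=\partial U\subset\mathbb R^n$ have metric $\gamma$, and take normal coordinates $x$ on $\Sigma$ centred at a point $q$. Put $T_q=T(A_0(q))$. For $v\in C_c^\infty(\mathbb R^{n-1})$ define
$$
\mathcal E(v)=\int_{\mathbb R^{n-1}}\Big(T_q(\nabla v,\nabla v)-\frac12\Delta v\,|\nabla v|^2\Big).
$$

**Lemma 6.1.** *For small $\epsilon>0$ there is a scalar flat metric on $U$ inducing $\gamma$, whose boundary mean curvature $H_\epsilon$ satisfies*
$$
H_\epsilon=H_0-(\Delta v)(x/\epsilon)+o(1)\quad\text{uniformly on }\Sigma,
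$$
$$
\int_\Sigma(H_0-H_\epsilon)=\frac12\epsilon^{n+1}\mathcal E(v)+O(\epsilon^{n+2}).
$$

*Proof.* *Step 1: move the boundary.* Let $v_\epsilon(x)=\epsilon^2v(x/\epsilon)$. For $0\le s\le1$, the normal graph of $sv_\epsilon$ over $\Sigma$ bounds a domain $U^s$. Its induced metric is
$$
\gamma_s=\gamma+2sv_\epsilon A_0+s^2dv_\epsilon\otimes dv_\epsilon+s^2v_\epsilon^2A_0^2 .
$$
On the support of $v_\epsilon$, with $v$ and its derivatives evaluated at $x/\epsilon$, its second fundamental form $A^s$ and its metric satisfy
$$
A^s=A_0(q)-s\nabla^2v+O(\epsilon),\qquad
\partial_s\gamma_s=2\epsilon^2\big(vA_0(q)+s\,dv\otimes dv\big)+O(\epsilon^3).
$$
By (4.1), for the Euclidean metrics of these domains,
$$
I(U^1)-I(U)=\epsilon^{n+1}\int_0^1\!\!\int\big\langle T(A_0(q)-s\nabla^2v),\,2vA_0(q)+2s\,dv\otimes dv\big\rangle\,dx\,ds+O(\epsilon^{n+2}).\tag{6.1}
$$

*Step 2: restore the boundary metric.* Pull $\gamma-\gamma_1$ back by the nearest point projection onto $\Sigma$, and cut it off between distances $\epsilon$ and $2\epsilon$ from $\Sigma$. The resulting tensor $k$ is supported in a ball of radius $O(\epsilon)$, and $|\partial^jk|=O(\epsilon^{2-j})$ for $j\le2$. The metric $g'=g_{\rm Euc}+k$ on $U^1$ induces $\gamma$ on the boundary.

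For $0\le s\le1$, the curvature of $g_{\rm Euc}+sk$ is $O(1)$, and the second fundamental form of the boundary is $A^1+O(\epsilon)$. By (4.1),
$$
I(g')-I(U^1)=-\epsilon^{n+1}\int\big\langle T(A_0(q)-\nabla^2v),\,2vA_0(q)+dv\otimes dv\big\rangle+O(\epsilon^{n+2}).\tag{6.2}
$$
In the sum of (6.1) and (6.2), the coefficient of $\epsilon^{n+1}$ is
$$
\int\Big\langle T(\nabla^2v),\,vA_0(q)+\frac13dv\otimes dv\Big\rangle=-\mathcal E(v).
$$
Here we used $\langle T(\nabla^2v),A_0(q)\rangle=\langle T_q,\nabla^2v\rangle$ and $\int\nabla^2v(\nabla v,\nabla v)=-\frac12\int\Delta v\,|\nabla v|^2$.

*Step 3: restore scalar flatness.* The scalar curvature $\mathcal R'$ of $g'$ satisfies $\|\mathcal R'\|_{L^r}=O(\epsilon^{n/r})$. For small $\epsilon$, the Sobolev inequality therefore allows us to solve
$$
-a\Delta_{g'}z+\mathcal R'z=-\mathcal R',\qquad z|_{\partial U^1}=0,
$$
and it gives
$$\Big|\int\mathcal R'z\Big|\le C\|\mathcal R'\|^2_{L^{2n/(n+2)}}=O(\epsilon^{n+2}).$$
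The boundaries $\partial U^1$ are uniformly $C^2$ and the metrics $g'$ are uniformly $C^1$. The $W^{2,r}$ estimate with $r>n$ then gives $\|z\|_{C^1}=o(1)$.

The metric $(1+z)^{4/(n-2)}g'$ is scalar flat and induces $\gamma$. Its mean curvature is $H_{g'}+\frac a2\partial_\nu z$, which has the stated expansion. Finally,
$$
2\int_\Sigma H_\epsilon=Q_{(U^1,g')}(1+z)=I(g')+\int\mathcal R'z=2\int_\Sigma H_0-\epsilon^{n+1}\mathcal E(v)+O(\epsilon^{n+2}).
$$
Pull this metric back to $U$ by a diffeomorphism extending the graph map. ∎

*Proof of Theorem 3.* (a) For $\beta>0$, take the Schwarzschild metric of negative mass
$$
(1+\beta r^{2-n})^{-1}dr^2+r^2g_{\mathbb S^{n-1}},\qquad1\le r\le2 .
$$
It is scalar flat. The inner boundary has $H=-\sqrt{1+\beta}\,\eta$, and the outer boundary has $H>H_0$. Choose $\beta\le\lambda^2-1$.

(b) For a radial function $v\in C_c^\infty(\mathbb R^d)$, integration by parts gives
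$$
\int\Delta v\,|\nabla v|^2=\frac23(d-1)|\mathbb S^{d-1}|\int_0^\infty(v')^3r^{d-2}\,dr .\tag{6.3}
$$
On the unit sphere $T_q=(n-2)\gamma$ and $\eta=H_0=n-1$. Hence
$$
\mathcal E(v)=(n-2)|\mathbb S^{n-2}|\int_0^\infty(v')^2\Big(r-\frac{v'}3\Big)r^{n-3}\,dr .
$$
Choose $3<\beta<\lambda+1$, and let $v'=\beta r\zeta(r)$. Here $\zeta$ is smooth and nonincreasing, equal to $1$ on $[0,1]$ and to $0$ on $[1+\delta,\infty)$. For small $\delta$ we have $\mathcal E(v)<0$, while $\Delta v\le\beta(n-1)$. For small $\epsilon$, the metric of Lemma 6.1 violates (0.1) and has
$$H_\epsilon\ge(1-\beta)(n-1)-o(1)>-\lambda\eta .$$

(c) If $\kappa>H_0$ at $q$, then $T_q$ has a negative eigenvalue. A compactly supported function $v_1$ oscillating rapidly in the corresponding direction has $\int T_q(\nabla v_1,\nabla v_1)<0$. For small $s>0$, we have $\mathcal E(sv_1)<0$, and $|\Delta(sv_1)|$ is as small as we please. Apply Lemma 6.1.

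For the assertion about (0.2), let $0<\lambda<2$. Consider the hypersurface
$$x_1^2+x_2^2+\rho(|x'|)=1,\qquad x'\in\mathbb R^{n-2},$$
where $\rho$ is smooth and convex, vanishes on $[0,1]$, and is positive on $(1,\infty)$. It is convex with $H_0>0$, so $2H_0>\lambda\kappa$. At $(1,0,\dots,0)$ its principal curvatures are $1,0,\dots,0$.

A $C^2$-small perturbation changes these to $1,-\delta,0,\dots,0$ and keeps $2H_0>\lambda\kappa>0$ everywhere. At that point $\kappa>H_0$. The metrics just constructed then satisfy $H+H_0>\lambda\kappa$ and violate (0.1).

(d) Let $\Sigma=\{F=1\}$, where
$$
F(x,z)=|x|^2-\frac{|z|^2}{n-3}+|z|^4,\qquad(x,z)\in\mathbb R^3\times\mathbb R^{n-3}.
$$
The Hessian of $F$ is at least $2\operatorname{diag}\big(1,1,1,-\frac1{n-3},\dots,-\frac1{n-3}\big)$. Its trace is therefore nonnegative on every $(n-2)$-plane and positive on every hyperplane. Thus $0<\kappa\le H_0$ on $\Sigma$.

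At a point $q$ with $z=0$, the principal curvatures are $1,1,-\frac1{n-3},\dots,-\frac1{n-3}$. So $T_q$ has a two dimensional kernel. Write $T_q\Sigma=\mathbb R^2\times\mathbb R^{n-3}$, with this kernel as the first factor.

By (6.3) there is $v_1\in C_c^\infty(\mathbb R^2)$ with $\int\Delta v_1|\nabla v_1|^2>0$. Put $v(x',x'')=s\,v_1(x')\,\zeta(x''/\Lambda)$, with $0\le\zeta\in C_c^\infty(\mathbb R^{n-3})$ and $\zeta\not\equiv0$. Then $|\Delta v|\le Cs$ for $\Lambda\ge1$, and
$$
\Lambda^{3-n}\mathcal E(v)=-\frac{s^3}2\int\Delta v_1|\nabla v_1|^2\int\zeta^3+O(\Lambda^{-2}).
$$
Take $s>0$ small, then $\Lambda$ large, and apply Lemma 6.1. ∎

*Proof of the Corollary.* If $\Sigma$ is convex, apply Theorem 4.1. A closed surface in $\mathbb R^3$ that is not convex has a point with $K<0$. At that point $\kappa>H_0$, and Theorem 3(c) gives a counterexample with $H>0$. ∎
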